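# A short proof of the Buturlakin–Klyachko–Osin theorem on equationally separable classes of groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buturlakin, Klyachko and Osin proved that over every nontrivial finite group some finite system of equations is solvable in a periodic overgroup but in no finite one. Their main theorem consists of eighteen statements of this kind. We reprove all eighteen, with all the stated refinements. A direct matrix construction replaces their use of Burnside groups of large exponent and of the restricted Burnside problem. A short wreath product lemma and a normal form argument replace their use of relatively hyperbolic groups.

## 1. Introduction

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Let $\mathcal K\subseteq\mathcal L$ be classes of groups. A finite system of equations with coefficients in $G$ is *separating* if it has a solution in some overgroup of $G$ in $\mathcal L$, but in no overgroup of $G$ in $\mathcal K$.

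WP and CP denote the classes of finitely generated groups with decidable word problem and decidable conjugacy problem. A group is *free-group-free* if it has no noncyclic free subgroup. Let $\pi\subsetneq\rho$ be sets of primes.

**Theorem A** ([BKO, Theorem 5.1], which includes their Theorem 1.2). *In each row of the table, every nontrivial $G\in\mathcal K$ has a separating system. The mark* u *means that it can be chosen with one unknown. The mark* s *means that it can be chosen to be a single equation. The mark* n *means that for some nontrivial $G\in\mathcal K$ no single equation is separating.*

| | $\mathcal K$ | $\mathcal L$ | marks |
|---|---|---|---|
| (1) | torsion-free | all groups | u, n |
| (2) | free-group-free | all groups | u |
| (3) | periodic | all groups | s |
| (4) | WP | all groups | u |
| (5) | left-orderable | torsion-free | n |
| (6) | amenable | free-group-free | |
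| (7) | finite | periodic | u |
| (8) | CP | WP | u |
| (9) | finite | amenable | |
| (10) | finite | CP | s |
| (11) | locally indicable | left-orderable | n |
| (12) | solvable | amenable | |
| (13) | orderable | locally indicable | u and s together |
| (14) | nilpotent | solvable | |
| (15) | abelian | nilpotent | s |
| (16) | $\pi$-groups | $\rho$-groups | s |
| (17) | finite $\rho$-groups | $\rho$-groups | |
| (18) | finite $\pi$-groups | finite $\rho$-groups | s |

As in [BKO], we use quasi-identities. Call a group $H$ a *witness against* $\mathcal K$ if there are words $w_1,\dots,w_m,v$ such that

$$w_1(\mathbf x)=\dots=w_m(\mathbf x)=1\ \Longrightarrow\ v(\mathbf x)=1$$

holds in every group of $\mathcal K$ but fails for some tuple $\mathbf h$ in $H$.

### The previous proof

The only earlier proof of Theorem A that I know is the one in [BKO]. It has three heavy parts.

- **The witnesses for (7) and (17).** These come from a theorem of Ivanov [Iv] on groups of large odd exponent. For $\rho=\{2\}$ they come from Zelmanov's solution of the restricted Burnside problem together with the Ivanov–Lysenok theorem on Burnside groups of exponent $2^k$.
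- **The reduction to one unknown.** This uses small cancellation over free products, a combination theorem, Farb's theorem on the word problem, and an infinite sequence of relatively hyperbolic Dehn fillings.
- **Row (10).** This uses relative hyperbolicity again, with Bumagin's theorem on the conjugacy problem.

### What is new

The first part is replaced by the following theorem, proved from scratch in §2.

**Theorem B.** *Let $p$ be a prime and $\Delta$ any infinite finitely generated group. Some extension of a solvable $p$-group by $\Delta\times\Delta$ is a witness against the class of finite groups.*

Thus any infinite finitely generated $p$-group yields a $p$-group outside the quasivariety generated by the finite groups. That a periodic group can lie outside this quasivariety was first proved in [Iv], answering a question of Klyachko.

The second part is replaced by Lemma 2 and Proposition 3, and the third by a comparison of normal forms in §5. We also do not need the Bludov–Glass theorem on left-orderable amalgams, or Baumslag's finitely presented solvable group that is not residually finite.

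The general strategy, the wreath product argument of Proposition 1, the equations of §5 and most of the remaining witnesses are from [BKO]. No statement of that paper is assumed.

### Quoted results

**(Q1)** For every prime $p$ there is an infinite finitely generated $p$-group (Golod [Gol]).

**(Q2)** Every countable group embeds in a finitely generated simple group (Goryushkin [Gor]). The simple group can be chosen in WP if the given group is in WP (Thompson [Th]). It can be chosen periodic if the given group is periodic (Olshanskii [Ol]).

**(Q3)** Let $G$ be locally indicable, let $F$ be free, and let $w\in G*F$ be not conjugate into $G$. Then $w=1$ is solvable in a locally indicable overgroup of $G$ (Brodskii–Howie–Short; see [Br, Ho]).

**(Q4)** In Baumslag's group $B=\langle b,y\mid b^{b^y}=b^2\rangle$, the element $b$ has infinite order and membership in $\langle b\rangle$ is decidable (Magnus; see [LS, IV.5]). The conjugacy problem in $B$ is decidable (Beese; see [DMW]).

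The known examples in §4 and the conjugacy theorem for amalgams are stated where they are used.

The papers [Th] and [Ol], the result (Q3) and the conjugacy algorithm in (Q4) are also quoted in [BKO]. Olshanskii's theorem is a substantial result of small cancellation theory. We use it only for the mark u in row (7), and §6 shows that this mark itself implies the existence of an infinite finitely generated simple periodic group. Without that mark, rows (7) and (17) depend on (Q1) alone.

## 2. Proof of Theorem B

In a finite ring,

$$\alpha\delta\beta=\delta,\quad \varepsilon\delta\beta=0\quad\Longrightarrow\quad \varepsilon\delta=0. \tag{R}$$

Indeed, choose $n\ge1$ with $\beta^n$ idempotent. From $\delta=\alpha^n\delta\beta^n$ we get $\delta\beta^n=\delta$, and so $\varepsilon\delta=\varepsilon\delta\beta^n=0$.

We first violate (R) by sums of elements of a suitable group of units. We then translate (R) into a quasi-identity of groups.

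### Step 1. A ring in which (R) fails

Let $\Lambda$ be the commutative $\mathbb F_p$-algebra with a basis element $e_Y$ for every subset $Y\subseteq\{0,1,2,\dots\}$, and with multiplication

$$e_Ye_Z=\begin{cases}e_{Y\cup Z}&\text{if }Y\cap Z=\varnothing,\\ 0&\text{otherwise.}\end{cases}$$

Let $I$ be the ideal spanned by the $e_Y$ with $Y\neq\varnothing$. The $p$-th power map is additive, so it vanishes on $I$. Hence $1+I$ is an abelian group of exponent $p$.

Let $R$ be the ring of matrices over $\Lambda$, with rows and columns indexed by $\Delta$, that have finitely many nonzero entries in each row. Identify $s\in\Delta$ with the permutation matrix having $1$ in the positions $(\gamma,\gamma s)$. Let $D$ be the group of diagonal matrices with diagonal entries in $1+I$. Then $D$ is abelian of exponent $p$, and $\Gamma=D\rtimes\Delta$ is a group of units of $R$.

Fix a finite symmetric generating set $\Sigma$ of $\Delta$. The Cayley graph contains an infinite path $\gamma_0,\gamma_1,\dots$ with distinct vertices. Let $E_{i,j}$ be the matrix unit in position $(\gamma_i,\gamma_j)$, and put

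$$\alpha=\sum_{n\ge0}e_{\{2n+1\}}E_{n,n+1},\qquad \beta=\sum_{n\ge0}e_{\{2n+2\}}E_{n+1,n},$$

$$\delta=\sum_{n\ge0}e_{\{2n+1,\,2n+2,\,2n+3,\,\dots\}}E_{n,n},\qquad \varepsilon=e_{\{0\}}E_{0,0}.$$

Multiplying out gives

$$\alpha\delta\beta=\delta,\qquad \varepsilon\delta=e_{\{0,1,2,\dots\}}E_{0,0}\ne0,\qquad \varepsilon\delta\beta=0.$$

The entries of these four matrices lie in $I$ and vanish outside the positions $(\gamma,\gamma s)$ with $s\in\Sigma\cup\{1\}$. So each of them has the form $\sum_{s\in\Sigma\cup\{1\}}(d_s-1)s$ with $d_s\in D$. In particular, they are integer combinations of finitely many elements $g_1,\dots,g_k\in\Gamma$.

Replace each $g_i$ by a variable $X_i$ in these combinations, and substitute the results into $\varepsilon\delta$, $\alpha\delta\beta-\delta$ and $\varepsilon\delta\beta$. We obtain integer polynomials $f_0,f_1,f_2$ in noncommuting variables $X_1,\dots,X_k$ with two properties:

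- $f_1(\mathbf g)=f_2(\mathbf g)=0$ and $f_0(\mathbf g)\neq0$;
- in every finite ring, $f_1=f_2=0$ implies $f_0=0$.

### Step 2. The quasi-identity

Take group variables $x,y,l_1,\dots,l_k,r_1,\dots,r_k$, and write $z=[x,y]$. For a polynomial $f=\sum n_\mu\mu$, with its monomials $\mu$ listed in a fixed order, let $z^f$ be the word $\prod(z^{n_\mu})^{\mu(r_1,\dots,r_k)}$. Our quasi-identity says that the relations

$$[l_i,r_j]=[x,r_i]=[y,l_i]=[z,x]=[z,y]=1,\qquad z^{l_i}=z^{r_i},\qquad z^{f_1}=z^{f_2}=1,$$

for all $i$ and $j$, imply $z^{f_0}=1$.

*It holds in finite groups.* The relations give

$$z^{r_{i_1}\cdots r_{i_n}}=z^{l_{i_n}\cdots l_{i_1}}.$$

So, in a finite group, $z$ has the same set $Z$ of conjugates under $\langle r_1,\dots,r_k\rangle$ as under $\langle l_1,\dots,l_k\rangle$. The element $x$ commutes with $z$ and the $r_i$, so it centralizes $Z$. The element $y$ commutes with $z$ and the $l_i$, so it also centralizes $Z$. Hence $z=[x,y]$ centralizes $Z$, and by conjugation so does every element of $Z$. Thus $M=\langle Z\rangle$ is a finite abelian group.

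Conjugation by $r_i$ defines an element $\bar r_i$ of the finite ring $\operatorname{End}M$, acting on the right. For any polynomial $f$, the endomorphism $f(\bar{\mathbf r})$ sends $z$ to $z^f$ and commutes with conjugation by the $l_i$. Therefore $f(\bar{\mathbf r})=0$ if and only if $z^f=1$. So $f_1(\bar{\mathbf r})=f_2(\bar{\mathbf r})=0$. By Step 1, $f_0(\bar{\mathbf r})=0$, that is, $z^{f_0}=1$.

*It fails in the group*

$$H=\begin{pmatrix}\Gamma&R&R\\0&1&R\\0&0&\Gamma\end{pmatrix}.$$

Let $u_{ij}(c)$ be the elementary matrix with $c\in R$ in position $(i,j)$. Take

$$x=u_{12}(1),\quad y=u_{23}(1),\quad l_i=\operatorname{diag}(g_i^{-1},1,1),\quad r_i=\operatorname{diag}(1,1,g_i).$$

Then $z=u_{13}(1)$, $z^{l_i}=z^{r_i}=u_{13}(g_i)$ and $z^f=u_{13}(f(\mathbf g))$. All the relations hold, and $z^{f_0}\ne1$.

Finally, $H$ maps onto $\Delta\times\Delta$. The kernel is an extension of the unitriangular group, which is nilpotent of exponent dividing $p^2$, by $D\times D$. So it is a solvable $p$-group. ∎

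## 3. From witnesses to separating systems

In this section $1\neq a\in G\in\mathcal K$, and $H\in\mathcal L$ is a witness against $\mathcal K$, with words $w_j,v$ and tuple $\mathbf h$. The symbol $\wr$ denotes the restricted wreath product. In a wreath product with cyclic top group, the generator $t$ of that group acts by $f^t(i)=f(i+1)$.

**Proposition 1.** *If $\mathcal L$ is closed under subgroups, extensions and restricted direct powers, then the following system is separating:*

$$w_1(\mathbf x)=\dots=w_m(\mathbf x)=1,\qquad [[y,v(\mathbf x)],z]=a.$$

*Proof.* In a group from $\mathcal K$ the system forces $v(\mathbf x)=1$, and hence $a=1$.

To solve it in $\mathcal L$, we first embed $G$ in a group $G_1\in\mathcal L$ in which $a=[f,t]$. Note that $\langle a\rangle\in\mathcal L$.

- If $a$ has finite order $n$, embed $G$ diagonally in $G_1=G\wr\mathbb Z_n$, and put $f(i)=a^i$.
- If $a$ has infinite order, embed $G$ as coordinate $0$ of $G\wr\mathbb Z$. Put $f(i)=a$ for $i>0$ and $f(i)=1$ otherwise. Let $G_1=\langle G\wr\mathbb Z,f\rangle$, inside the unrestricted wreath product. This group is obtained from a restricted power of $G$ by two infinite cyclic extensions.

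Now regard $G_1$ as one coordinate of $G_1\wr H\in\mathcal L$. Since $v(\mathbf h)\ne1$, we have $[f^{-1},v(\mathbf h)]=ff'$ with $f'$ in a different coordinate. Hence $[ff',t]=[f,t]=a$, and $(\mathbf x,y,z)=(\mathbf h,f^{-1},t)$ is a solution. ∎

The three closure properties are standard for the classes of torsion-free, left-orderable, free-group-free, amenable and solvable groups, and for $\rho$-groups. In particular, they hold for periodic groups.

The next lemma adapts the sparse support trick of B. H. and H. Neumann [NN]. The point is that one of the two generators is prescribed.

**Lemma 2.** *Let $a\in S\le Q$. Suppose that $S$ is perfect and is generated by $a^{k_1},\dots,a^{k_r}$, where $k_i\in S$. Put $n=2^{r+1}$. Then there is an embedding $\iota\colon Q\to Q\wr\mathbb Z_n$ with $\iota(S)\le\langle\iota(a),t\rangle$.*

*Proof.* Let $\iota(g)$ have value $g^{k_i}$ at coordinate $2^i$ for $1\le i\le r$, and value $1$ elsewhere. Put $W=\langle\iota(a),t\rangle$.

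The element $b_i=\iota(a)^{t^{2^i}}\in W$ has value $a^{k_i}$ at $0$, and is supported on $\{2^j-2^i:1\le j\le r\}$. The differences $2^j-2^i$ with $j\ne i$ are pairwise distinct modulo $n$. So for $i\ne j$ the commutator $[b_i,b_j]$ is supported at $0$, where its value is $[a^{k_i},a^{k_j}]$.

Consider the intersection of $W$ with the copy of $S$ at coordinate $0$. Conjugation by the $b_i$ shows that it is normal in $S$. It contains the commutators of the generators, so it contains $[S,S]=S$. Conjugating by powers of $t$ gives $W\supseteq S^n\supseteq\iota(S)$. ∎

**Proposition 3.** *There is a separating system with one unknown in each of these cases:*

- *$\mathcal L$ is the class of all groups;*
- *$\mathcal L$ is* WP;
- *$\mathcal L$ is the class of periodic groups and $G$ is finite.*

*Proof.* We may assume $H=\langle\mathbf h\rangle$. By (Q2), some $Q\in\mathcal L$ contains both $G$ and a finitely generated simple group $S\ge\langle a\rangle\times H$. In the first case take $Q=G*_{\langle a\rangle}S$. In the other two take $Q=S\ge G\times H$.

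Since $S$ is simple, $a$ is a product of conjugates of $v(\mathbf h)^{\pm1}$ in $S$. So some finite system

$$w_1(\mathbf x)=\dots=w_m(\mathbf x)=1,\qquad \prod_i\bigl(v(\mathbf x)^{\pm1}\bigr)^{y_i}=a$$

has a solution in $S$. It has none in any overgroup of $G$ in $\mathcal K$.

The group $S$ is nonabelian, simple and finitely generated, so Lemma 2 applies. Identify $Q$ with its image in $Q\wr\mathbb Z_n\in\mathcal L$. Each entry of the solution is then a word in $a$ and $t$. Substitute these words for the unknowns, and regard $t$ as the only unknown. The new system is solvable in $Q\wr\mathbb Z_n$. Any solution of it gives a solution of the old system in the same group, so it is separating. ∎

## 4. The witnesses

Proposition 3 applies to rows (1), (2), (4), (7) and (8). Proposition 1 applies to rows (5), (6), (9), (11), (12), (14) and (17). So in these rows it suffices to find a witness in $\mathcal L$. The marks n are treated in §5.

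A finitely presented group is a witness if it has a nontrivial element that is killed by every homomorphism to a group in $\mathcal K$. Indeed, take the $w_j$ to be the defining relators and $v$ to be a word for that element.

**(7), (17).** Apply Theorem B to a $p$-group $\Delta$ from (Q1), with $p\in\rho$ in row (17). The witness is a $p$-group.

**(9).** Apply Theorem B to $\Delta=\mathbb Z$. The witness is solvable, hence amenable.

**(1).** The group $\mathbb Z_2$ has no nontrivial torsion-free image.

**(12).** The group $A_5$ has no nontrivial solvable image.

**(14).** The implication $x=[x,y]\Rightarrow x=1$ holds in nilpotent groups. It fails in $S_3$ for a $3$-cycle $x$ and a transposition $y$.

**(5).** The group $\langle x,y\mid (x^2)^y=x^{-2},\ (y^2)^x=y^{-2}\rangle$ is nontrivial and torsion-free [Pr]. Its relations imply

$$(xy)^2(yx)^2=x(yx^2y^{-1})x=1.$$

The relations are preserved when $x$ or $y$ is inverted. So in a left-ordered image we may assume $x,y\ge1$, and then the displayed identity gives $x=y=1$.

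**(11).** The group $\langle x,y,z\mid x^2=y^3=z^7=xyz\rangle$ is nontrivial, perfect and left-orderable [Be]. Being finitely generated and perfect, it has no nontrivial locally indicable image.

**(6).** The Lodha–Moore group is finitely presented, nonamenable and free-group-free [LM], and its derived subgroup is simple [BLR]. That subgroup is nonamenable, so every homomorphism to an amenable group kills it.

**(4).** There is a nontrivial finitely presented group all of whose nontrivial quotients have undecidable word problem [Mi]. It has no nontrivial homomorphism to a group in WP.

**(2), (8).** Choose a group in WP that embeds in no group of $\mathcal K$. For (2) take the free group of rank two. For (8) such a group exists by [Da]. By (Q2), embed it in a simple group $S\in\mathrm{WP}$. Every group in WP embeds in a finitely presented group in WP [Cl], so embed $S$ in such a group $H$. A homomorphism from $H$ to a group in $\mathcal K$ cannot be injective on $S$, so it kills $S$.

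## 5. Single equations

Throughout this section, $1\ne a\in G$.

**The marks n in (1), (5), (11).** Take $G=\mathbb Z$, and suppose that $w=1$ is solvable in some overgroup. Then $w$ is either trivial or not conjugate into $G$. By (Q3), the equation is solvable in a locally indicable group. Such a group is also left-orderable and torsion-free, so the equation is not separating.

**(13).** The equation $a^x=a^{-1}$ has no solution in an ordered group, since conjugation preserves signs. By (Q3), it has one in a locally indicable group.

**(15).** The equation $[x,y]=a$ has no solution in an abelian group. The multiplication

$$(g,i,j)(g',i',j')=(gg'a^{ij'},\,i+i',\,j+j')$$

makes $G\times\mathbb Z\times\mathbb Z$ a nilpotent group. In it, $x=(1,1,0)$ and $y=(1,0,1)$ form a solution.

**(16), (18).** Take $a$ of prime order $p$, and let $n>p$ be a power of a prime in $\rho\setminus\pi$. In a $\pi$-group $n$-th roots are unique, so $(ax)^n=x^n$ has no solution there.

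Embed $G$ in $G\wr\mathbb Z_n$ by $g\mapsto(g,\dots,g,1,\dots,1)$, with $p$ entries equal to $g$. Every coordinate of $(at)^n$ is $a^p=1$, so $x=t$ is a solution. This wreath product is a $\rho$-group, and it is finite if $G$ is.

**(3), (10).** We begin with an observation of Baumslag [Ba]:

> If $u$ has finite order $n$ and $u^{u^y}=u^2$, then $u=1$.

Indeed, conjugating $n$ times by $u^y$ gives $n\mid 2^n-1$. Suppose $n>1$, and let $q$ be its least prime divisor. The order of $2$ modulo $q$ divides both $n$ and $q-1$, so it equals $1$. This is absurd.

In $A=G*\langle x\rangle$, put

$$w=\begin{cases}x^{-1}a^{-1}x\,a\,x^{-1}a\,x\,a^{-2}&\text{if }a^2\ne1,\\ x^{-1}a\,x^2a\,x^{-1}a\,x\,a\,x^{-1}a&\text{if }a^2=1.\end{cases}$$

The equation $w=1$ has no solution in any overgroup of $G$. In the first case it reads $a^{a^x}=a^2$, and the observation applies. The second case is due to Lyndon [Ly]. Writing $a_i=a^{x^i}$, the equation gives $a_{i+1}=(a_{i-1}a_i)^2$ for all $i$. The involution $a_0$ inverts $a_{-1}a_0$, so it commutes with the involution $a_1$. Then $a_2=1$, a contradiction.

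By the observation, the equation

$$w^{w^y}=w^2 \tag{E}$$

therefore has no solution in a periodic overgroup of $G$. It does have a solution in

$$P=A*_CB,\qquad C=\langle w\rangle=\langle b\rangle,$$

where $B$ is Baumslag's group and $w$ is identified with $b$. This proves (3).

For (10), let $G$ be finite. We must show that $P\in\mathrm{CP}$. Write $|u|$ for the syllable length of $u\in A$.

**Claim.** *If $w^iu'=uw^j$ in $A$ and $u\notin C$, then $|i|\le|u|+|u'|$.*

*Proof.* The word $w$ is cyclically reduced. It contains a marker, namely $x^{-1}a^{-1}xa$ in the first case and the syllable $x^2$ in the second. The marker occurs once per period in positive powers of $w$ and never in negative powers. So $w^{\pm1}$ can occur in a power of $w$ only as one of the obvious factors.

Reducing $w^iu'$ alters at most the last $|u'|$ syllables of $w^i$. After its first $|u|$ syllables, the normal form of $uw^j$ is a terminal segment of $w^j$. So if $|i|>|u|+|u'|$, some unaltered factor $w^{\pm1}$ of $w^i$ lies in that segment, and is one of the factors of $w^j$. Cutting the normal form just before this factor gives $w^{i'}=uw^{j'}$ for some $i',j'$. Thus $u\in C$. ∎

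It follows that distinct elements of $C$ are not conjugate in $A$. Indeed, if $w^iu=uw^j$ with $u\notin C$, then $w^{ni}u=uw^{nj}$ for all $n$, so $i=0$.

Normal forms in $A$ decide conjugacy, membership in $C$, and conjugacy into $C$. Together with (Q4), this solves the word problem in $P$ and lets us compute cyclically reduced conjugates. By the conjugacy theorem for amalgams [MKS, Theorem 4.6], cyclically reduced elements $g,h\in P$ are conjugate exactly when one of the following holds.

1. Both lie in $A\cup B$, and they are joined by a chain whose intermediate terms lie in $C$ and whose consecutive terms are conjugate in $A$ or in $B$.
2. Both have length at least two, and $gw^i=w^ih'$ for some $i$ and some cyclic permutation $h'$ of $h$.

To test the first condition, replace each of $g,h$ that is conjugate in $A$ to an element of $C$ by that element. Since distinct elements of $C$ are not conjugate in $A$, the condition now says that $g$ and $h$ are conjugate in a single factor. This is decidable.

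To test the second condition, permute $g$ cyclically so that it starts with a syllable $u\in A\setminus C$. Then $h'$ must start with a syllable $u'\in A\setminus C$, and comparing first syllables gives $w^iu'\in uC$. By the Claim, only finitely many pairs $(h',i)$ need to be checked.

Thus $P\in\mathrm{CP}$. This proves (10) and completes the proof of Theorem A. ∎

## 6. Two remarks

Neither remark is needed for Theorem A.

**Inputs like (Q1) and Olshanskii's theorem are necessary.** Row (17) with $\rho=\{p\}$ implies (Q1), because $G$ and a solution generate an infinite $p$-group.

The mark u in row (7) implies that an infinite finitely generated simple periodic group exists. To see this, let $G=\langle a\rangle$ have prime order, and let $t$ solve a separating system in a periodic group $\langle a,t\rangle$. The normal closure $N$ of $a$ has finite index, so it is finitely generated. Every finite quotient of $\langle a,t\rangle$ kills $a$, so $N$ has no proper subgroup of finite index. The quotient of $N$ by a maximal normal subgroup is the required group.

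**The single equation in (3) and (10) can be given one unknown.** This is not asserted in [BKO, Theorem 5.1], but their argument yields it, and so does Lemma 2.

Embed $G$ in the first coordinate of $P\wr\langle\tau\rangle$, where $\tau$ has order two. Since (E) is trivial when $a=1$, the elements

$$(x,x^{-1})=\tau^{(1,x)}\tau,\qquad (y,y^{-1})=\tau^{(1,y)}\tau$$

solve (E). Embed the finite group $\langle a,\tau\rangle$ in a finite nonabelian simple group $F$, and let $Q$ be the amalgamated product of $P\wr\langle\tau\rangle$ and $F$ over it. The subgroups $F$, $F^{(1,x)}$ and $F^{(1,y)}$ all contain $a$. So they generate a group $S$ as in Lemma 2, and $S$ contains the solution. Now substitute as in Proposition 3. For (10), note that CP is preserved by amalgamation over finite subgroups (by the conjugacy theorem above) and by wreath products with finite cyclic top group [Ma].

**Further credit.** The triangular group in §2 is modelled on the solvable matrix groups of P. Hall and Abels [Ab]. Recovering a ring from a Heisenberg group is an idea of Mal'cev. The implication (R) is a form of the stability property of finite semigroups.
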